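\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,dsfont,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\widetilde D}

\title{A short proof of the heat content formula for polygons with reflecting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Farrington and Gittins for the small-time heat content of a polygon $\Dt$ inside an insulated polygon $D$, with all its coefficients and its exponentially small remainder. The form of the expansion follows from the maximum principle and scaling. A single Fourier series computation gives the contribution of every type of vertex. Neither the heat kernel of a wedge nor its Green's function is computed.
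\end{abstract}

\maketitle

\section{Introduction}

Fix two polygonal domains $\Dt\subset D$ in $\R^2$. By this we mean bounded, connected, open sets whose boundaries consist of finitely many segments, which lie on one side of each segment, and whose interior angles belong to $(0,2\pi)$. Suppose that $\partial D$ is insulated, and that the initial temperature is $1$ on $\Dt$ and $0$ on the rest of $D$. If $\eta_D$ is the Neumann heat kernel of $D$ for the equation $\partial_tu=\Delta u$, then the heat remaining in $\Dt$ at time $t$ is
\[
H_{D,\Dt}(t):=\int_{\Dt}\int_{\Dt}\eta_D(t;x,y)\,dy\,dx .
\]
We study this quantity as $t\downarrow0$.

In \cite{vdBS90}, van den Berg and Srisatkunarajah showed that the heat content of a polygon with Dirichlet edges is a quadratic polynomial in $t^{1/2}$, up to an exponentially small error, and found its coefficients. In \cite{vdBG16}, van den Berg and Gittins did the same when heat flows freely from the polygon into the plane. In \cite{vdBGG20}, van den Berg, Gilkey and Gittins allowed both kinds of edge. The reflecting problem was solved by Farrington and Gittins \cite{FG23}, whose terminology we now recall.

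Let $V$ be the set of all vertices of $D$ and of $\Dt$. It cuts $\partial\Dt$ into edges. Those not contained in $\partial D$ are called \emph{open}, and their total length is $L(\partial_O\Dt)$. As in \cite{FG23}, every point of $V\cap\partial\Dt$ is assumed to be of one of four types.
\begin{enumerate}[label=(\roman*)]
\item An \emph{open vertex} lies in $D$ and joins two open edges, at an interior angle $\gamma$ of $\Dt$. These angles form the collection $\mathcal A$.
\item A \emph{NON vertex} lies on $\partial D$, and one open edge divides the angle of $D$ there into an angle $\gamma$ inside $\Dt$ and an angle $\beta$ outside it. The pairs $(\gamma,\beta)$ form the collection $\mathcal B$.
\item A \emph{NOON vertex} lies on $\partial D$, and two open edges divide the angle of $D$ there into consecutive angles $\alpha,\gamma,\beta$. Either the middle angle or the two outer ones belong to $\Dt$. The triples $(\gamma,\beta,\alpha)$, one for each such vertex, form the collection $\mathcal C$.
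\item A \emph{Neumann vertex} lies on $\partial D$ and meets no open edge.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.1]{FG23}}]\label{thm:main}
For some $C_{D,\Dt}>0$ determined by $D$ and $\Dt$, we have, as $t\downarrow0$,
\[
\begin{split}
H_{D,\Dt}(t)&=|\Dt|-\frac{L(\partial_O\Dt)}{\pi^{1/2}}\,t^{1/2}\\
&\quad+\Bigg(\sum_{\gamma\in\mathcal A}a(\gamma)+\sum_{(\gamma,\beta)\in\mathcal B}b(\gamma,\beta)+\sum_{(\gamma,\beta,\alpha)\in\mathcal C}c(\gamma,\beta,\alpha)\Bigg)t+O\big(e^{-C_{D,\Dt}/t}\big).
\end{split}
\]
Here $a(\pi)=0$, $a(\gamma)=\frac1\pi+(1-\frac\gamma\pi)\cot\gamma$ for $\gamma\ne\pi$, and
\begin{align*}
b(\gamma,\beta)&=\int_0^\infty\frac{\cosh(\frac\pi2\theta)\cosh((\gamma-\beta)\theta)-\cosh((\frac\pi2-\gamma-\beta)\theta)}{2\sinh((\gamma+\beta)\theta)\sinh(\frac\pi2\theta)}\,d\theta,\\
c(\gamma,\beta,\alpha)&=b(\gamma+\beta,\alpha)+b(\gamma+\alpha,\beta)\\
&\quad+\int_0^\infty\frac{\cosh(\frac\pi2\theta)\,[\cosh((\beta+\alpha)\theta)-\cosh((\beta-\alpha)\theta)]}{\sinh((\gamma+\beta+\alpha)\theta)\sinh(\frac\pi2\theta)}\,d\theta .
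\end{align*}
\end{thm}

The proof in \cite{FG23}, which is the only one we know of, cuts $\Dt$ into sectors, rectangles, cusps and an interior part. Sectors at the boundary are treated with the Kontorovich--Lebedev representation of the Green's function of a wedge. Their remainders are inverse Laplace transforms of Bessel integrals, which are estimated by a case analysis in the angles. Open vertices are taken from \cite{vdBG16}, and the pieces are compared with their models by means of reflecting Brownian motion.

We replace all of these steps by two observations. First, if the one-dimensional profile of each open edge is subtracted from the density of lost heat, then what is left is concentrated at the vertices, where it is self-similar up to an exponentially small error. This gives the form of the expansion, including the remainder, without a partition. Second, a suitable time average of the temperature in a wedge is a harmonic function of three variables, homogeneous of degree zero. Its angular Fourier coefficients are elementary, and they determine the vertex term.

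These observations have classical sources. Locality of heat flow goes back to Kac \cite{K66}. Neumann versions appear in \cite{NRS20,FG23,M26}, and we prove the one we need by a standard barrier argument. For the heat trace, scaling and regularised integrals over a model space are used by Cheeger \cite{C83} and by Mazzeo and Rowlett \cite{MR15}. The time average is Bochner's subordination \cite{B49}, which is applied to heat content in \cite{AV17} in the opposite direction, to pass from Brownian motion to stable processes. The reduction of harmonic functions of degree zero to two variables goes back to Donkin \cite{D57}. Our use of it was suggested by the analogous treatment of waves in a wedge by Keller and Blank \cite{KB51}.

\begin{rem}
The four vertex types matter only in the final evaluation of $a$, $b$ and $c$. The proof applies unchanged when any number of edges meet at a vertex, as in \cite[Appendix A]{FG23}, and Theorem \ref{thm:vertex} gives the contribution of such a vertex.
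\end{rem}

\textbf{Outline of the paper:} Section \ref{sec:proof} reduces Theorem \ref{thm:main} to local statements. Section \ref{sec:model} computes the vertex terms. Section \ref{sec:comp}, which does not depend on Section \ref{sec:model}, proves the comparison estimates.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We treat $(D,\Dt)$ and its local models together. A \emph{pair} $P=(\Omega,E)$ consists of open sets $E\subset\Omega\subset\R^2$, each of which has a boundary made of finitely many segments and half-lines and lies on one side of each of them. The empty set and the plane are allowed. A pair is a \emph{cone} with apex $z$ if it is invariant under dilations about $z$. Near any $z\in\R^2$, a pair $P$ coincides with a unique cone $P_z=(\Omega_z,E_z)$ with apex $z$. We write $B_\delta(z)$ for the open disc, and $C,\varepsilon$ for positive constants that are independent of $t$ and $x$ and may change from line to line.

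Set
\[
u_P(t;x):=\int_E\eta_\Omega(t;x,y)\,dy .
\]
As usual, $\eta_\Omega$ is the kernel of the semigroup associated with the form $\int_\Omega|\nabla w|^2$ on $H^1(\Omega)$. This semigroup preserves positivity and contracts $L^\infty$ \cite[Chapter 1]{D89}, so $0\le u_P\le1$. If $E$ is unbounded, then $u_P$ is the increasing limit, as $N\to\infty$, of the $L^2$ solutions with the \emph{truncated data} $\mathds 1_{E\cap B_N(0)}$.

The open edges of $P$ are the segments and half-lines which, apart from endpoints, make up $\partial E\cap\Omega$. Orient each open edge $e$ so that $E$ is on its left, and let $e$ contain its initial point but not its final point. Let $n_e$ be its unit normal pointing into $E$, and define
\[
\rho_e(t;x):=\int_s^\infty\frac{e^{-\xi^2/4t}}{(4\pi t)^{1/2}}\,d\xi\qquad\text{if }x=p+sn_e\text{ with }p\in e,\ s>0,
\]
and $\rho_e(t;x):=0$ for all other $x\in\R^2$. The integral is at most $e^{-s^2/4t}$, and subdividing an edge does not change $\sum_e\rho_e$. The supports of the $\rho_e$ are allowed to overlap and to leave $\Omega$. Our main object is
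\[
\kappa_P(t;x):=\mathds 1_E(x)\big(1-u_P(t;x)\big)-\sum_e\rho_e(t;x),\qquad x\in\R^2 .
\]

Three properties follow directly from the definition. First, $\int_{\R^2}\rho_e\,dx$ is $(t/\pi)^{1/2}$ times the length of $e$. Hence, for $P=(D,\Dt)$,
\begin{equation}\label{eq:exact}
H_{D,\Dt}(t)=|\Dt|-\frac{L(\partial_O\Dt)}{\pi^{1/2}}\,t^{1/2}-\int_{\R^2}\kappa_P(t;x)\,dx .
\end{equation}
Second, if $P$ is a cone with apex $0$, then
\begin{equation}\label{eq:scale}
u_P(\lambda^2t;\lambda x)=u_P(t;x),\qquad\kappa_P(\lambda^2t;\lambda x)=\kappa_P(t;x),\qquad\lambda>0 .
\end{equation}
Third,
\begin{equation}\label{eq:flat}
\kappa_{P_z}=0\quad\text{if $z$ is a vertex of neither $\Omega$ nor $E$.}
\end{equation}
Indeed, each of $\Omega_z$ and $E_z$ is then empty, a half-plane or the plane. If $E_z$ is empty, there is nothing to prove. If $E_z=\Omega_z$, there is no open edge and $u_{P_z}=1$, by reflection in the case of a half-plane. Otherwise $E_z$ is a half-plane in $\Omega_z=\R^2$, and on $E_z$ the function $1-u_{P_z}$ is the Gaussian integral defining $\rho_e$.

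The remaining sections establish the following local statements.

\begin{thm}\label{thm:local}
Let $P$ be a pair.
\begin{enumerate}[label=(\roman*)]
\item For each $z\in\R^2$ there are $C,\delta>0$ such that
\[
|\kappa_P(t;x)-\kappa_{P_z}(t;x)|\le Ce^{-\delta^2/8t},\qquad x\in B_\delta(z),\ t>0 .
\]
\item If $P$ is a cone with apex $z$, then $|\kappa_P(t;x)|\le Ce^{-\varepsilon|x-z|^2/t}$ for all $x\in\R^2$ and $t>0$.
\item If $P=(D,\Dt)$ and $v\in V$, then $-\int_{\R^2}\kappa_{P_v}(t;x)\,dx$ equals $a(\gamma)t$, $b(\gamma,\beta)t$ or $c(\gamma,\beta,\alpha)t$ when $v$ is an open, NON or NOON vertex respectively. It is zero when $v$ meets no open edge.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=(D,\Dt)$ and $K:=\kappa_P-\sum_{v\in V}\kappa_{P_v}$. For any $z\in\R^2$, whether or not it lies in $V$, \eqref{eq:flat} allows us to write
\[
K=(\kappa_P-\kappa_{P_z})-\sum_{v\in V\setminus\{z\}}\kappa_{P_v}.
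\]
By (i) and (ii), $|K|\le Ce^{-\varepsilon/t}$ on a neighbourhood of $z$. Choose $R$ with $\overline D\subset B_{R/2}(0)$. By compactness, a bound of this form holds on $\{|x|\le R\}$. If $|x|>R$, then $x$ is at distance at least $|x|/2$ from $\overline D$, so (ii) and the bound on $\rho_e$ give $|K|\le Ce^{-\varepsilon|x|^2/t}$. Thus $\int_{\R^2}K\,dx=O(e^{-\varepsilon/t})$, and the theorem follows from \eqref{eq:exact} and (iii).
\end{proof}

\section{The model computation at a vertex}\label{sec:model}

Here we prove Theorem \ref{thm:local}(iii), using part (ii). Let $P=(\Omega,E)$ be a cone with apex $0$. Since $\kappa_P$ is additive over the components of $\Omega$, we may suppose that $\Omega$ is the plane or a wedge of angle $\sigma$. In polar coordinates $(r,\phi)$, the angle then ranges over $Y=\R/2\pi\mathbb Z$ or $Y=(0,\sigma)$. Write $\mathds 1_E=f(\phi)$. The open edges are the half-lines at the angles $\phi_1<\dots<\phi_m$ in $Y$ where $f$ jumps.

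Let $(\psi_n)$ be the real orthonormal Fourier basis of $L^2(Y)$, consisting of cosines in the case of the interval. Thus $-\psi_n''=\nu_n^2\psi_n$ with $\nu_n\ge0$. Put
\[
f_n:=\int_Yf\psi_n\,d\phi,\qquad g(\theta):=\sum_n\frac{\nu_n^2f_n^2}{\nu_n^2+\theta^2},\quad\theta>0 .
\]
This series is easily summed. For $\nu_n>0$, let $\chi_n:=-\psi_n'/\nu_n$. The jumps of $f$ alternate in sign, so
\[
\nu_nf_n=\int_Yf\chi_n'\,d\phi=\pm\sum_{j=1}^m(-1)^j\chi_n(\phi_j).
\]
On the interval, the $\chi_n$ form the sine basis. On the circle they form, up to signs, the Fourier basis without the constant, whose alternating sum vanishes because $m$ is even. Therefore
\begin{equation}\label{eq:g}
g(\theta)=\sum_{i,j=1}^m(-1)^{i+j}G_\theta(\phi_i,\phi_j),
\end{equation}
where $G_\theta$ is the Green's function of $\theta^2-d^2/d\phi^2$ on $Y$, with Dirichlet conditions in the case of the interval. It is symmetric, and for $0\le\phi'-\phi<2\pi$,
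\[
\theta\,G_\theta(\phi,\phi')=
\begin{cases}
\dfrac{\sinh(\phi\theta)\sinh((\sigma-\phi')\theta)}{\sinh(\sigma\theta)}&\text{on the interval},\\[3mm]
\dfrac{\cosh((\pi-\phi'+\phi)\theta)}{2\sinh(\pi\theta)}&\text{on the circle}.
\end{cases}
\]
In particular, $\theta g(\theta)-m/2$ decays exponentially as $\theta\to\infty$. Also $g$ is bounded, by $\sum_nf_n^2$.

The next lemma relates $g$ to the heat lost at radius $r$ and time $1$,
\[
q(r):=\int_Yf(\phi)\big(1-u_P(1;r,\phi)\big)\,d\phi .
\]

\begin{lemma}\label{lem:sub}
For $s=\sinh y>0$,
\[
\frac{s}{\pi^{1/2}}\int_0^\infty e^{-s^2r^2/4}q(r)\,dr=\sum_nf_n^2\big(1-e^{-\nu_ny}\big)=\frac2\pi\int_0^\infty\frac{\sin(\theta y)}{\theta}\,g(\theta)\,d\theta .
\]
\end{lemma}

\begin{proof}
The probability densities $\mu_s(t):=s(4\pi t^3)^{-1/2}e^{-s^2/4t}$ on $(0,\infty)$ satisfy $\partial_s^2\mu_s=\partial_t\mu_s$ and concentrate at $t=0$ as $s\downarrow0$. Define the bounded functions
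\[
w_n(t,r):=\int_Yu_P(t;r,\phi)\psi_n(\phi)\,d\phi,\qquad U_n(s,r):=\int_0^\infty\mu_s(t)w_n(t,r)\,dt .
\]
By \eqref{eq:scale}, $U_n$ depends only on $s/r$. It is smooth in $s$, so $U_n(s,r)=F(y)$ with $y=\operatorname{arsinh}(s/r)$, where $F$ is smooth and bounded on $(0,\infty)$.

Let $\mathcal L:=\partial_r^2+r^{-1}\partial_r-\nu_n^2r^{-2}$, and let $\langle\cdot,\cdot\rangle$ be the pairing with respect to $r\,dr$. For $\zeta\in C_c^\infty(0,\infty)$, the function $\zeta(r)\psi_n(\phi)$ lies in the domain of the Neumann Laplacian, which maps it to $(\mathcal L\zeta)\psi_n$. Applying the heat semigroup to the truncated data and letting $N\to\infty$, we get
\[
\langle w_n(t),\zeta\rangle=\langle f_n,\zeta\rangle+\int_0^t\langle w_n(\tau),\mathcal L\zeta\rangle\,d\tau .
\]
It follows that $\langle U_n(s),\zeta\rangle\to\langle f_n,\zeta\rangle$ as $s\downarrow0$. An integration by parts in $t$ also gives $\partial_s^2\langle U_n,\zeta\rangle=-\langle U_n,\mathcal L\zeta\rangle$, that is, $(\partial_s^2+\mathcal L)U_n=0$.

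Now $\partial_sy=(r^2+s^2)^{-1/2}$ and $r\partial_ry=-s(r^2+s^2)^{-1/2}$, whence
\[
(\partial_sy)^2+(\partial_ry)^2=r^{-2},\qquad\partial_s^2y+r^{-1}\partial_r(r\partial_ry)=0 .
\]
The equation for $U_n$ therefore reduces to $F''=\nu_n^2F$. Boundedness makes $F$ a multiple of $e^{-\nu_ny}$, also when $\nu_n=0$, and the limit $s\downarrow0$ shows that $F(y)=f_ne^{-\nu_ny}$.

Take $r=1$. Since $u_P(t;1,\phi)=u_P(1;t^{-1/2},\phi)$ and $f=f^2$, Parseval's identity gives
\[
\int_0^\infty\mu_s(t)\,q(t^{-1/2})\,dt=\sum_nf_n\big(f_n-U_n(s,1)\big)=\sum_nf_n^2\big(1-e^{-\nu_ny}\big).
\]
The substitution $t=r^{-2}$ yields the first equality. For the second, insert the standard Fourier integral
\[
1-e^{-\nu y}=\frac2\pi\int_0^\infty\frac{\sin(\theta y)}{\theta}\,\frac{\nu^2}{\nu^2+\theta^2}\,d\theta .
\]
The sum and the integral may be exchanged because $g(\theta)\le C/(1+\theta)$.
\end{proof}

We need one more classical integral,
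\begin{equation}\label{eq:coth}
\int_0^\infty\frac{1-\cos(\omega y)}{\sinh^2y}\,dy=\sum_{n=1}^\infty\frac{2\omega^2}{4n^2+\omega^2}=\frac{\pi\omega}2\coth\Big(\frac{\pi\omega}2\Big)-1,\qquad|\operatorname{Im}\omega|<2 .
\end{equation}
For real $\omega$ it follows from $\sinh^{-2}y=4\sum_{n\ge1}ne^{-2ny}$ and the partial fraction expansion of $\coth$. It extends to the strip by analyticity.

\begin{thm}\label{thm:vertex}
For all $t>0$,
\begin{equation}\label{eq:vertex}
-\int_{\R^2}\kappa_P(t;x)\,dx=t\int_0^\infty\Big(\frac m2-\coth(\tfrac\pi2\theta)\,\theta g(\theta)\Big)\,d\theta .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:scale} we may take $t=1$. Let $k(r):=\int_0^{2\pi}\kappa_P(1;r,\phi)\,d\phi$. By symmetry, $\ell(r):=\int_0^{2\pi}\rho_e(1;r,\phi)\,d\phi$ is the same for every half-line $e$ with endpoint $0$ and for either normal. So $k=q-m\ell$.

Let $q_0$ and $g_0$ be the functions $q$ and $g$ for a half-plane $E$ in $\Omega=\R^2$. This cone has $m=2$ and $\kappa=0$, so $q_0=2\ell$. By \eqref{eq:g}, $\theta g_0(\theta)=\tanh(\frac\pi2\theta)$. Thus $k=q-\frac m2q_0$, and with $h:=g-\frac m2g_0$, Lemma \ref{lem:sub} gives
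\[
\frac1{\pi^{1/2}}\int_0^\infty e^{-s^2r^2/4}k(r)\,dr=\frac2\pi\int_0^\infty\frac{\sin(\theta y)}{\theta\sinh y}\,h(\theta)\,d\theta,\qquad s=\sinh y .
\]
Both $k$ and $h$ are bounded and decay exponentially, by Theorem \ref{thm:local}(ii) and \eqref{eq:g} respectively. We may therefore subtract this identity from its limit as $s\downarrow0$:
\[
\frac1{\pi^{1/2}}\int_0^\infty\big(1-e^{-s^2r^2/4}\big)k(r)\,dr=\frac2\pi\int_0^\infty\Big(1-\frac{\sin(\theta y)}{\theta\sinh y}\Big)h(\theta)\,d\theta .
\]
Integrate both sides against $s^{-2}ds=\cosh y\,\sinh^{-2}y\,dy$. Integration by parts gives
\begin{align*}
\int_0^\infty\big(1-e^{-s^2r^2/4}\big)\frac{ds}{s^2}&=\frac{\pi^{1/2}r}2,\\
\int_0^\infty\Big(\sinh y-\frac{\sin(\theta y)}\theta\Big)\frac{\cosh y}{\sinh^3y}\,dy&=\frac12\int_0^\infty\frac{\cosh y-\cos(\theta y)}{\sinh^2y}\,dy=\frac{\pi\theta}4\coth(\tfrac\pi2\theta),
\end{align*}
where the last step uses \eqref{eq:coth} and $\int_0^\infty(\cosh y+1)^{-1}dy=1$. The two integrands on the left are non-negative, so the decay of $k$ and $h$ justifies Fubini's theorem. We obtain
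\[
\int_0^\infty k(r)\,r\,dr=\int_0^\infty\coth(\tfrac\pi2\theta)\,\theta h(\theta)\,d\theta ,
\]
which is \eqref{eq:vertex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(iii)]
We substitute \eqref{eq:g} into the integrand on the right of \eqref{eq:vertex}. If $m=0$, it vanishes.

At an open vertex, $Y$ is the circle, $m=2$ and $\phi_2-\phi_1=\gamma$. The integrand is
\[
1-\coth(\tfrac\pi2\theta)\,\frac{\cosh(\pi\theta)-\cosh((\pi-\gamma)\theta)}{\sinh(\pi\theta)}=\frac{\cosh((\pi-\gamma)\theta)-1}{2\sinh^2(\frac\pi2\theta)} .
\]
It vanishes for $\gamma=\pi$. Otherwise, \eqref{eq:coth} with $y=\frac\pi2\theta$ and $\omega=2i(1-\frac\gamma\pi)$ shows that its integral is $\frac1\pi\big(1-(\pi-\gamma)\cot(\pi-\gamma)\big)=a(\gamma)$.

At a NON vertex, $\sigma=\gamma+\beta$, $m=1$ and we may take $\phi_1=\gamma$. The integrand is
\[
\frac12-\coth(\tfrac\pi2\theta)\,\frac{\sinh(\gamma\theta)\sinh(\beta\theta)}{\sinh(\sigma\theta)}=\frac{\cosh(\frac\pi2\theta)\cosh((\gamma-\beta)\theta)-\cosh((\frac\pi2-\sigma)\theta)}{2\sinh(\sigma\theta)\sinh(\frac\pi2\theta)},
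\]
because $2\sinh(\gamma\theta)\sinh(\beta\theta)=\cosh(\sigma\theta)-\cosh((\gamma-\beta)\theta)$. Its integral is $b(\gamma,\beta)=b(\beta,\gamma)$.

At a NOON vertex of either kind, $\sigma=\alpha+\gamma+\beta$, $m=2$, $\phi_1=\alpha$ and $\phi_2=\alpha+\gamma$. By the previous case, the two diagonal terms of \eqref{eq:g}, together with $m/2=1$, contribute $b(\gamma+\beta,\alpha)+b(\gamma+\alpha,\beta)$. The two other terms contribute
\[
\int_0^\infty\coth(\tfrac\pi2\theta)\,\frac{2\sinh(\alpha\theta)\sinh(\beta\theta)}{\sinh(\sigma\theta)}\,d\theta ,
\]
which is the integral in the definition of $c(\gamma,\beta,\alpha)$.
\end{proof}

\section{Comparison with the model cones}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
Take $z=0$, write $r=|x|$, and choose $\delta$ so that $P$ and $P_z$ coincide in $B_{3\delta}(0)$. The set $S:=\Omega\cap B_{3\delta}(0)$ is empty, a disc or a finite union of sectors with apex $0$. We first show that
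\begin{equation}\label{eq:loc}
|u_P-u_{P_z}|\le2e^{-\delta^2/8t}\quad\text{on }\Omega\cap B_\delta(0).
\end{equation}
It suffices to do so for the truncated data with any $N>3\delta$. By the spectral theorem, the two solutions then belong to $C([0,\infty);L^2)\cap C^1((0,\infty);H^1)$. Their difference $w$ on $S$ satisfies $|w|\le1$ and $w(0)=0$. Any $\varphi\in H^1(S)$ that vanishes for $r\ge2\delta$ extends by zero to both $H^1(\Omega)$ and $H^1(\Omega_z)$, so
\[
\int_S(\varphi\,\partial_tw+\nabla\varphi\cdot\nabla w)=0 .
\]

For $\lambda>0$, consider the smooth function
\[
\Psi(t;x):=e^{2\lambda^2t}\,\frac{\cosh(\lambda r)}{\cosh(2\lambda\delta)} .
\]
Since $\sinh\xi\le\xi\cosh\xi$ for $\xi\ge0$, we have $\Delta\Psi\le2\lambda^2\Psi=\partial_t\Psi$. Being radial, $\Psi$ has zero normal derivative on the straight sides of $S$. Hence, by Green's formula, $\int_S(\varphi\,\partial_t\Psi+\nabla\varphi\cdot\nabla\Psi)\ge0$ for every $\varphi\ge0$ as above. As $\Psi\ge1$ for $r\ge2\delta$, we may take $\varphi=(w-\Psi)_+$. Subtracting gives
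\[
\frac12\frac{d}{dt}\int_S\varphi^2\le-\int_S|\nabla\varphi|^2\le0 .
\]
Since $\varphi=0$ at $t=0$, it follows that $w\le\Psi$, and likewise $-w\le\Psi$. For $r<\delta$ this yields $|w|\le2e^{2\lambda^2t-\lambda\delta}$. Choosing $\lambda=\delta/(4t)$ proves \eqref{eq:loc}.

It remains to compare the edge terms at a point $x\in B_\delta(0)$. Each non-zero term comes from a representation $x=p+sn_e$ with $p\in e$. Those with $s\le\delta$ have $p\in B_{2\delta}(0)$, so they are the same for $P$ and $P_z$. Each of the others is at most $e^{-\delta^2/4t}$, and there are finitely many edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
Let the apex be $0$. The unit circle contains no vertex. By part (i), \eqref{eq:flat} and compactness, $|\kappa_P(t;x)|\le Ce^{-\varepsilon/t}$ for $|x|=1$ and all $t>0$. The claim for $x\ne0$ follows from \eqref{eq:scale}, and for $x=0$ from the boundedness of $\kappa_P$.
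\end{proof}

\end{document}
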